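\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\wt}{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Vlasov--Maxwell with random fields]{Almost sure well-posedness of the relativistic Vlasov--Maxwell system with finite energy fields}
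\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the relativistic Vlasov--Maxwell system on $\R^3$ with a bounded, compactly supported particle density and an electromagnetic field that is only square integrable. When the radiation part of the field is randomized on unit frequency cubes, there is almost surely a unique local solution with bounded momenta, and it continues as long as the momenta stay bounded. No derivative of the data, no smallness and no symmetry is assumed. The randomization cannot be dropped: for a Baire generic finite energy field, no such solution exists.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A collisionless plasma with density $f(t,x,p)\ge0$ and electromagnetic field $U=(E,B)$ is governed by the relativistic Vlasov--Maxwell system
\begin{equation}\label{VM}
\begin{cases}
\partial_tf+v\cdot\nabla_xf+\dv_p\big((E+v\times B)f\big)=0,\\
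\partial_tE=\curl B-j,\qquad \partial_tB=-\curl E,\\
\dv E=\rho,\qquad \dv B=0.
\end{cases}
\end{equation}
Here $x,p\in\R^3$, $v=v(p)=p/\jb p$, $\jb p=(1+|p|^2)^{1/2}$, $\rho=\int f\,dp$ and $j=\int vf\,dp$. The energy is
\begin{equation}\label{energy}
\iint\jb p f\,dx\,dp+\frac12\|U\|_{L^2}^2 .
\end{equation}

There are two existence theories for \eqref{VM}. DiPerna and Lions \cite{DL} constructed global weak solutions for finite energy data with $f_0\in L^1\cap L^\infty$; see also \cite{Rein}. Their proof is by compactness, and uniqueness at this regularity is a long-standing problem. Classical solutions are unique, and by a theorem of Glassey and Strauss \cite{GS} they persist as long as the momenta remain bounded. This theorem and its later versions \cite{KS,BGP,LS} start from a differentiable density and from fields with two or more derivatives.

For the Vlasov--Poisson system, Loeper \cite{Loeper} proved uniqueness whenever $\rho$ is bounded, and Miot \cite{Miot} allowed $\|\rho\|_{L^q}$ to grow linearly in $q$. There the field is one derivative smoother than $\rho$. In \eqref{VM} the field also contains a free wave, which is no smoother than its initial value and can focus. The symmetry
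\[
(f,U)\longmapsto\big(\lambda^2f(\lambda t,\lambda x,p),\ \lambda U(\lambda t,\lambda x)\big)
\]
preserves the $\dot H^{1/2}$-norm of the field, so finite energy fields are supercritical.

For semilinear dispersive equations, it has been known since the work of Bourgain \cite{Bourgain} and Burq--Tzvetkov \cite{BT} that random data can be well behaved at regularities where the deterministic theory fails. We prove a result of this kind for \eqref{VM} at the level of the energy. We are not aware of an earlier well-posedness theorem for \eqref{VM}, deterministic or probabilistic, that covers fields with no regularity beyond $L^2$.

\subsection{Solutions and their radiation fields}
Let $\Pi$ be the Leray projection, applied to both $E$ and $B$, and let $\cH=\Pi L^2(\R^3;\R^6)$. Throughout, $f_0\ge0$ is bounded and compactly supported. The finite energy data that satisfy the constraints in \eqref{VM} are
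\begin{equation}\label{data}
f(0)=f_0,\qquad U(0)=(\nabla\Delta^{-1}\rho_0,0)+\phi,\qquad \phi\in\cH .
\end{equation}
We call $\phi$ the radiation field. We write $\cJ(E,B)=(\curl B,-\curl E)$, and $S(t)=e^{t\cJ}$ is the free Maxwell evolution.

\begin{definition}\label{DEF}
A \emph{solution on $[0,T]$} is a pair $(f,U)$ that satisfies \eqref{VM} in the sense of distributions, where $U\in C([0,T];L^2)$ and $f\ge0$ is bounded, compactly supported in $[0,T]\times\R^6$, and weak-$*$ continuous in time.
\end{definition}

Thus a solution is a weak solution with bounded momenta. It conserves \eqref{energy}. Indeed, testing the first equation with $\jb p$ shows that the first term has derivative $\int E\cdot j\,dx$, and the second term has the opposite derivative because $j\in L^\infty_tL^2_x$.

\subsection{Randomization of the radiation field}
We use the Wiener randomization of Zhang--Fang \cite{ZF}, L\"uhrmann--Mendelson \cite{LM} and B\'enyi--Oh--Pocovnicu \cite{BOP}. Fix a smooth, real, even function $\psi$, supported in $[-1,1]^3$, with $\sum_{n\in\Z^3}\psi(\xi-n)=1$. For $\phi\in\cH$, set
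\begin{equation}\label{rand}
\phi^\omega=\sum_{n\in\Z^3}g_n(\omega)\psi(D-n)\phi,\qquad g_{-n}=\overline{g_n}.
\end{equation}
Let $n$ run over one element of each pair $\{n,-n\}$, $n\neq0$. We assume that $g_0$, $\operatorname{Re}g_n$, $\operatorname{Im}g_n$ are independent, and that each of these real random variables $\gamma$ satisfies
\begin{equation}\label{subg}
\mathbb E\,e^{s\gamma}\le e^{c_0s^2}\qquad\text{for all }s\in\R,
\end{equation}
with a fixed $c_0$. Gaussians and random signs are examples. Almost surely $\phi^\omega\in\cH$. In these examples $\phi^\omega$ has no more Sobolev regularity than $\phi$; compare \cite[Appendix B]{BT}.

\subsection{Main results}
Let $Y=\mathbf 1_{t>0}\,\delta(t-|x|)/(4\pi t)$ be the forward fundamental solution of the wave equation, and put
\[
\cY g(t,x)=Y*(\mathbf 1_{t>0}\,g)(t,x)=\int_0^t\frac{t-s}{4\pi}\int_{\mathbb S^2}g\big(s,x+(t-s)\sigma\big)\,d\sigma\,ds .
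\]
A randomized free field need not be bounded. Our first result says that its $L^q$-norms grow slowly and that its modulus has bounded averages on light cones.

\begin{proposition}[Improved bounds for the free field]\label{PROP:free}
Let $\phi\in\cH$, $z=S(t)\phi^\omega$ and $T>0$. For $2\le q\le r<\infty$ and every bounded matrix symbol $m$,
\begin{align}
\|m(D)z\|_{L^r(\Omega;L^q([0,T]\times\R^3))}&\le C\sqrt r\,\|m\|_{L^\infty}\|\phi\|_{L^2},\label{free1}\\
\big\|\cY|z|\big\|_{L^r(\Omega;L^\infty([0,T]\times\R^3))}&\le C\sqrt r\,\|\phi\|_{L^2},\label{free2}
\end{align}
where $C$ depends only on $T$, $\psi$ and $c_0$.
\end{proposition}

Let $\bP_{\le N}$ be the Fourier multiplier with symbol $\chi(\xi/N)$, where $\chi\in C_c^\infty$ is real, even and equal to $1$ on the unit ball. Let $\bP_{>N}=1-\bP_{\le N}$. The \emph{regularized data} associated with $(f_0,\phi)$ are $(f_0^k,\bP_{\le k}\phi)$, where $f_0^k$ is the standard mollification of $f_0$ at scale $1/k$. We write $W_2$ for the quadratic Wasserstein distance and $Q_R=\{|x|\le R,\ |p|\le R\}$.

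\begin{theorem}\label{THM:main}
Let $\phi\in\cH$. For almost every $\omega$, the following hold for every bounded, compactly supported $f_0\ge0$, with $\phi^\omega$ as the radiation field in \eqref{data}.
\begin{itemize}
\item[(i)] There is $T^*\in(0,\infty]$ such that \eqref{VM} has exactly one solution on $[0,T]$ for each $T<T^*$. The field $U-S(t)\phi^\omega$ is bounded on $[0,T]\times\R^3$.
\item[(ii)] If $T^*<\infty$, then the momentum support of $f$ is unbounded on $[0,T^*)$.
\item[(iii)] There is $T_0>0$ such that the classical solutions $(f^k,U^k)$ with regularized data exist on $[0,T_0]$, and
\[
\sup_{0\le t\le T_0}\Big(W_2\big(f^k(t),f(t)\big)+\|U^k(t)-U(t)\|_{L^2}\Big)\longrightarrow0 .
\]
\item[(iv)] For all $T,R_0>0$ there is $\delta=\delta(\omega,T,R_0)>0$ such that $T^*>T$ whenever $f_0\le\delta\mathbf 1_{Q_{R_0}}$.
\end{itemize}
Moreover, given $M,R_0>0$, there are $c,C>0$ with the following property. For each $T\le c$, outside an event of probability at most
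\[
C\exp\Big(-\frac{c}{T\|\phi\|_{L^2}^2}\Big),
\]
we have $T^*>T$ for all $f_0\le M\mathbf 1_{Q_{R_0}}$.
\end{theorem}

The corresponding statement for all finite energy fields is false.

\begin{theorem}\label{THM:ill}
Fix $f_0\not\equiv0$. The set of $\phi\in\cH$ for which \eqref{VM}, \eqref{data} has a solution in the sense of Definition \ref{DEF} on some interval $[0,T]$, $T>0$, is meagre in $\cH$.
\end{theorem}

We outline the proof of Theorem \ref{THM:main}. By \eqref{free2} and the Glassey--Strauss representation, the field generated by the particles is bounded. Since particles travel more slowly than light, the Lorentz force can be written as
\[
E+v\times B=(\partial_t+v\cdot\nabla_x)\Phi+\Theta,
\]
where $\Phi$ and $\Theta$ are one derivative smoother than $U$. Along a trajectory $(X,P)$, the first term integrates to boundary terms and to $-\int\partial_p\Phi\,dP$. We treat the latter as a Young integral in order to bound the momenta. When two solutions are compared, one more integration by parts moves the time derivative off the difference of the momenta. No derivative then falls on the field, and the estimate closes with coefficients whose $L^q$-norms are $O(q)$.

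The probabilistic estimates are proved in Section \ref{SEC:prob}, Theorem \ref{THM:main} in Section \ref{SEC:wp}, and Theorem \ref{THM:ill} in Section \ref{SEC:ill}.

\begin{remark}
Uniqueness holds among all weak solutions with bounded momenta, with no structural assumption. We do not prove uniqueness among DiPerna--Lions solutions with unbounded momenta, and we do not prove that $T^*=\infty$.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. The gain from the gap between the particle speed and the speed of light goes back to \cite{GS}; we use it in the form given by Bouchut--Golse--Pallard \cite{BGP}. Jabin--Masmoudi \cite{JM} used the same gap to construct particle flows in rough fields. Comparing solutions through a coupling of their trajectories is Loeper's method \cite{Loeper}, and the optimization in $q$ is Yudovich's \cite{Yud}. The gain that comes from the second order structure of Newton's equations appears in \cite{Miot,LP,Iac}. The proof of \eqref{free1} is that of \cite[Proposition 1.3]{BOP}.
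\end{remark}

\section{Probabilistic estimates for the free field}\label{SEC:prob}

We need the inequalities of Khintchine and Hanson--Wright; see \cite{BT} and \cite{RV}.

\begin{lemma}\label{LEM:HW}
Let $\gamma_\alpha$ be independent real random variables satisfying \eqref{subg}. For $r\ge2$,
\begin{align*}
\Big\|\sum_\alpha c_\alpha\gamma_\alpha\Big\|_{L^r(\Omega)}&\les\sqrt r\Big(\sum_\alpha|c_\alpha|^2\Big)^{1/2},\\
\Big\|\sum_{\alpha,\beta}c_{\alpha\beta}\gamma_\alpha\gamma_\beta\Big\|_{L^r(\Omega)}&\les\sum_\alpha|c_{\alpha\alpha}|+r\Big(\sum_{\alpha,\beta}|c_{\alpha\beta}|^2\Big)^{1/2}.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{PROP:free}]
Taking real and imaginary parts in \eqref{rand}, write $\phi^\omega=\sum_\alpha\gamma_\alpha\phi_\alpha$. The $\gamma_\alpha$ are as in Lemma \ref{LEM:HW}, each $\phi_\alpha\in\cH$ has Fourier support in two cubes of side $2$, and $\sum\|\phi_\alpha\|_{L^2}^2\les\|\phi\|_{L^2}^2$. By Fatou's lemma we may assume that the sum is finite. Let $z_\alpha=S(t)\phi_\alpha$.

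If $\widehat g$ is supported in a set of measure $O(1)$, then
\begin{equation}\label{Bern}
\|g\|_{L^q}\les\|g\|_{L^2}\qquad\text{uniformly in }2\le q\le\infty .
\end{equation}
Minkowski's inequality and Lemma \ref{LEM:HW} bound the left side of \eqref{free1} by
\[
C\sqrt r\Big(\sum_\alpha\|m(D)z_\alpha\|_{L^q_{t,x}}^2\Big)^{1/2}.
\]
Now \eqref{free1} follows from \eqref{Bern} and the unitarity of $S(t)$.

For \eqref{free2}, the Cauchy--Schwarz inequality gives $(\cY|z|)^2\le T^2\,\cY|z|^2$. We expand
\[
\cY|z|^2=\sum_{\alpha,\beta}\gamma_\alpha\gamma_\beta u_{\alpha\beta},\qquad
u_{\alpha\beta}(t)=\int_0^t\frac{\sin((t-s)|D|)}{|D|}(z_\alpha\cdot z_\beta)(s)\,ds .
\]
The product $z_\alpha\cdot z_\beta$ again has Fourier support of measure $O(1)$, and its $L^2_x$-norm is $O(\|\phi_\alpha\|_{L^2}\|\phi_\beta\|_{L^2})$ by \eqref{Bern}. Plancherel's theorem and \eqref{Bern} therefore give
\[
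\|u_{\alpha\beta}\|_{W^{1,5}((0,T)\times\R^3)}\les_T\|\phi_\alpha\|_{L^2}\|\phi_\beta\|_{L^2}.
\]
By Minkowski's inequality and the second estimate of Lemma \ref{LEM:HW},
\[
\big\|\cY|z|^2\big\|_{L^r(\Omega;W^{1,5})}\les_T r\|\phi\|_{L^2}^2,\qquad r\ge5 .
\]
Since $W^{1,5}\subset L^\infty$ in four variables, this proves \eqref{free2}.
\end{proof}

We now collect the properties of the free field that will be used into one norm. Write $K(p)(E,B)=E+v(p)\times B$. The symbol $\cJ(\xi)$ commutes with $\Pi(\xi)$ and satisfies $\cJ(\xi)^2=-|\xi|^2$ on its range. Hence
\[
\cM(\xi,p)=K(p)\,\frac{iv\cdot\xi-\cJ(\xi)}{|\xi|^2-(v\cdot\xi)^2}\,\Pi(\xi)
\]
is homogeneous of degree $-1$ in $\xi$, and the operator $\cM=\cM(D,p)$ satisfies
\begin{equation}\label{inverse}
\cM\,(\cJ+v\cdot\nabla_x)=K(p)\,\Pi .
\end{equation}

Call a symbol $m(\xi,p)$ \emph{admissible} if
\[
|\partial_p^a\partial_\xi^bm|\les\jb p^{20}|\xi|^{-|b|},\qquad |a|\le4,\quad|b|\le5 .
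\]
Since $|\xi|^2-(v\cdot\xi)^2\ge\jb p^{-2}|\xi|^2$, the symbols of $\nabla_x\cM$, $\cM\cJ$, $\bP_{>N}\cM$ and $\bP_{>N}\jb D\cM$ are admissible, uniformly in $N\ge1$. For a function $\Psi$ that depends on $p$, and possibly on $(t,x)$, set
\[
|\Psi|_*=\sup_{p\in\R^3}\ \max_{|a|\le2}\ \jb p^{-30}|\partial_p^a\Psi| .
\]
The Sobolev embedding in $p$ gives
\begin{equation}\label{sobp}
|\Psi|_*\les\sum_{|a|\le4}\big\|\jb p^{-30}\partial_p^a\Psi\big\|_{L^2_p}.
\end{equation}
A Mikhlin multiplier has norm $O(q)$ on $L^q$ for $q\ge2$. So \eqref{sobp} and Minkowski's inequality yield, for admissible $m$,
\begin{equation}\label{CZ}
\big\||m(D,p)g|_*\big\|_{L^q}\les q\|g\|_{L^q},\qquad 2\le q<\infty .
\end{equation}

For $\phi\in\cH$ and $z=S(t)\phi$, define
\[
\|\phi\|_{\cX(T)}=\|\phi\|_{L^2}+\big\|\cY|z|\big\|_{L^\infty}+\sup_{2\le q<\infty}\frac1q\,\big\||z|+|\nabla_{t,x}\cM z|_*\big\|_{L^q},
\]
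where the last two norms are taken over $[0,T]\times\R^3$, and $\partial_t\cM z=\cM\cJ z$.

\begin{lemma}\label{LEM:X}
Let $\phi\in\cH$ and $T>0$. With constants that depend on $T$:
\begin{itemize}
\item[(i)] $\PP\big(\|\phi^\omega\|_{\cX(T)}>\lambda\big)\le C\exp\big(-c\lambda^2/\|\phi\|_{L^2}^2\big)$ for all $\lambda>0$;
\item[(ii)] $\|\bP_{\le N}\phi\|_{\cX(T)}\les\|\phi\|_{\cX(T)}$, uniformly in $N$;
\item[(iii)] $\|\phi\|_{\cX(T)}\les\|\phi\|_{L^2}+\|S(t)\phi\|_{L^\infty([0,T]\times\R^3)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z=S(t)\phi^\omega$ and $H=|z|+|\nabla_{t,x}\cM z|_*$. By \eqref{sobp}, Minkowski's inequality and \eqref{free1},
\[
\|H\|_{L^r(\Omega;L^q_{t,x})}\les\sqrt{q+r}\,\|\phi\|_{L^2},\qquad q,r\ge2 .
\]
By interpolation, $\sup_qq^{-1}\|H\|_{L^q}\les\sum_{i\ge1}2^{-i}\|H\|_{L^{2^i}}$. Also $\|\phi^\omega\|_{L^2}=T^{-1/2}\|z\|_{L^2_{t,x}}$. Together with \eqref{free2}, this shows that the $L^r(\Omega)$-norm of $\|\phi^\omega\|_{\cX(T)}$ is $O(\sqrt r\|\phi\|_{L^2})$. Chebyshev's inequality, with $r$ a small multiple of $\lambda^2/\|\phi\|_{L^2}^2$, gives (i).

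Part (ii) holds because the kernels of $\bP_{\le N}$ are bounded in $L^1$. Part (iii) follows from \eqref{CZ}.
\end{proof}

\section{Almost sure well-posedness}\label{SEC:wp}

Theorem \ref{THM:main} rests on the following three deterministic statements.

\begin{proposition}[The field of the particles]\label{PROP:field}
Let $0<T\le T_1$, $A\ge2$ and $\|\phi\|_{\cX(T_1)}\le A$. Let $(f,U)$ be a solution on $[0,T]$ with data \eqref{data} and $f\le M\mathbf 1_{Q_R}$. Put $W=U-S(t)\phi$. Then, with $C=C(R,T_1)$,
\[
\|W\|_{L^\infty([0,T]\times\R^3)}+\sup_{0\le t_0\le T}\|S(t-t_0)\Pi W(t_0)\|_{L^\infty([t_0,T_1]\times\R^3)}\le CMe^{CM}A .
\]
\end{proposition}

\begin{proposition}[Stability]\label{PROP:stab}
Let $(f,U)$ and $(\wt f,\wt U)$ be solutions on $[0,T]$ of equal mass, with $f,\wt f\le M\mathbf 1_{Q_R}$. Suppose that their initial radiation fields have $\cX(T)$-norm at most $A$. Set
\[
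D(t)=W_2\big(f(t),\wt f(t)\big)+\|U(t)-\wt U(t)\|_{H^{-1}} .
\]
Then $\sup_{[0,T]}D\le CD(0)^\theta$, where $C,\theta>0$ depend only on $A,M,R,T$.
\end{proposition}

\begin{proposition}[Existence]\label{PROP:exist}
Let $T_1\ge1$, $A\ge2$, $\|\phi\|_{\cX(T_1)}\le A$ and $f_0\le M\mathbf 1_{Q_{R_0}}$. There are $c=c(M,R_0)>0$ and $\delta=\delta(A,R_0,T_1)>0$ such that \eqref{VM}, \eqref{data} has a solution on $[0,T]$ with $f\le M$ in each of the following cases:
\[
\textup{(a)}\ \ T=cA^{-2};\qquad\qquad\textup{(b)}\ \ T=T_1\ \text{and}\ M\le\delta .
\]
On $[0,T]$, this solution is the limit of the regularized solutions as in Theorem \ref{THM:main}\,\textup{(iii)}.
\end{proposition}

We deduce the theorem first and prove the propositions afterwards.

\begin{proof}[Proof of Theorem \ref{THM:main}]
By Lemma \ref{LEM:X}\,(i), almost surely $\|\phi^\omega\|_{\cX(T)}<\infty$ for all $T$. Fix such an $\omega$. Proposition \ref{PROP:stab} gives uniqueness on every interval. Let $T^*$ be the supremum of the times $T$ for which there is a solution on $[0,T]$ with $f\le\|f_0\|_{L^\infty}$. Propositions \ref{PROP:exist} and \ref{PROP:field} give (i), (iii) and (iv). They also give
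\[
T^*\ge c\big(2+\|\phi^\omega\|_{\cX(1)}\big)^{-2},
\]
and the probability estimate follows from Lemma \ref{LEM:X}\,(i).

Suppose that $T^*<\infty$ and that the momenta are bounded on $[0,T^*)$. Since $|v|<1$, the spatial support is bounded too. The radiation field at time $t_0<T^*$ is
\[
\Pi U(t_0)=S(t_0)\phi^\omega+\Pi W(t_0).
\]
The first term has $\cX(1)$-norm at most $\|\phi^\omega\|_{\cX(T^*+1)}$. The second has $\cX(1)$-norm bounded independently of $t_0$, by conservation of energy, Proposition \ref{PROP:field} with $T_1=T^*+1$, and Lemma \ref{LEM:X}\,(iii). Proposition \ref{PROP:exist}\,(a) therefore continues the solution from $t_0$ for a time independent of $t_0$. This contradicts the definition of $T^*$ and proves (ii).
\end{proof}

\subsection{The field of the particles}

\begin{proof}[Proof of Proposition \ref{PROP:field}]
Let $\mathcal T=\partial_t+v(p)\cdot\nabla_x$. We use the division lemma of \cite{BGP}: for $\mu=0,\dots,3$,
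\begin{equation}\label{division}
\partial_\mu Y=\mathcal T(a_\mu Y)-(\mathcal Ta_\mu)Y,\qquad
a_0=\frac{t}{t-v\cdot x},\quad a_i=\frac{-x_i}{t-v\cdot x}.
\end{equation}
Away from the origin this follows from $(t\partial_i+x_i\partial_t)Y=0$. It holds on $\R^4$ because both sides are homogeneous of degree $-3>-4$. On the cone $|x|=t$, for $|p|\le R$, we have
\[
|a_\mu|+|\nabla_pa_\mu|+t|\mathcal Ta_\mu|\les_R1 .
\]

Fix $t_0\le T$ and let $F=\mathbf 1_{0<t<t_0}f$. Let $W^\sharp$ solve Maxwell's equations with initial value $W(0)=(\nabla\Delta^{-1}\rho_0,0)$, charge $\rho(\min(t,t_0))$ and current $j^\sharp=\int vF\,dp$. Then $W^\sharp=W$ for $t\le t_0$, while
\begin{equation}\label{frozen}
W^\sharp(t)=(\nabla\Delta^{-1}\rho(t_0),0)+S(t-t_0)\Pi W(t_0),\qquad t\ge t_0 .
\end{equation}
Extend $W^\sharp-W(0)$ by zero to negative times. Solving the wave equations for its components gives
\[
W^\sharp-W(0)=Y*\big(-\nabla\rho^\sharp-\partial_tj^\sharp,\ \curl j^\sharp\big),
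\]
where $\rho^\sharp=\int F\,dp+\mathbf 1_{t>t_0}\rho(t_0)-\mathbf 1_{t>0}\rho_0$.

We put the derivatives on $Y$ and apply \eqref{division}. For the last two terms of $\rho^\sharp$ we take $p=0$, so that $\mathcal T=\partial_t$. For the terms containing $F$ we use
\[
\mathcal TF=\delta_{t=0}f_0-\delta_{t=t_0}f(t_0)-\dv_p\big(K(p)U\,F\big)
\]
and integrate by parts in $p$. The measure $Y(t,\cdot)$ has mass $t$. Hence the terms with a Dirac mass in time and the terms with $\mathcal Ta_\mu$ are $O(M)$, and the remaining terms are $O(M\,\cY(\mathbf 1_{t<t_0}|U|))$. The Coulomb fields $\nabla\Delta^{-1}\rho(t)$ are also $O(M)$. Since $\cY|S(t)\phi|\le A$, we obtain
\begin{equation}\label{volterra}
|W^\sharp|\le CMA+CM\,\cY\big(\mathbf 1_{t<t_0}|W|\big)\qquad\text{a.e. in }[0,T_1]\times\R^3 .
\end{equation}

The operator $\cY$ preserves positivity, and $\cY^k$ has norm at most $T^{2k}/(2k)!$ on $L^\infty([0,T];L^r)$ for $r=2$ and $r=\infty$. Take $t_0=T$ and iterate \eqref{volterra}. The remainder tends to zero in $L^\infty_tL^2_x$, so $\|W\|_{L^\infty}\le CMA\cosh(\sqrt{CM}\,T)$. This is the first bound. Inserting it in \eqref{volterra} and using \eqref{frozen} gives the second.
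\end{proof}

\subsection{Decomposition of the Lorentz force}
For a solution $(f,U)$ and $N\ge1$, define
\begin{equation}\label{PhiTheta}
\begin{aligned}
\Phi&=\bP_{>N}\cM U,\\
\Theta&=K(p)\bP_{\le N}U+\bP_{>N}\nabla\Delta^{-1}\rho+\bP_{>N}\cM(j,0).
\end{aligned}
\end{equation}
We have $\partial_tU=\cJ U-(j,0)$ and $U=\Pi U+(\nabla\Delta^{-1}\rho,0)$. Hence \eqref{inverse} gives
\begin{equation}\label{split}
K(p)U=(\partial_t+v\cdot\nabla_x)\Phi+\Theta .
\end{equation}

\begin{lemma}\label{LEM:Phi}
Let $(f,U)$ be a solution on $[0,T]$ with $f\le M\mathbf 1_{Q_R}$ and $\|\phi\|_{\cX(T)}\le A$. There is $\Lambda=\Lambda(A,M,R,T)$ such that, with norms over $[0,T]\times\R^3$,
\begin{align}
\big\||U|+|\nabla_{t,x}\Phi|_*\big\|_{L^q}&\le\Lambda q,&& q\ge2,\label{Phi1}\\
\|\partial_p^a\Phi(\cdot,\cdot,p)\|_{C^{5/8}}&\le\Lambda\jb p^{30}N^{-1/8},&& |a|\le2 .\label{Phi2}
\end{align}
If $f=0$, one can take $\Lambda=C(T)A$. With a constant that also depends on $N$,
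\begin{equation}\label{Theta}
|\Theta|_*\le C,\qquad \sup_t\big\||\nabla_x\Theta(t)|_*\big\|_{L^q_x}\le Cq .
\end{equation}
\end{lemma}

\begin{proof}
Write $U=z+W$ with $z=S(t)\phi$. By Proposition \ref{PROP:field} and the energy estimate for Maxwell's equations, $W$ is bounded in $L^\infty_t(L^2\cap L^\infty)$. So are $\rho$ and $j$. Since $\partial_t\Phi=\bP_{>N}\cM(\cJ U-(j,0))$, the definition of $\cX(T)$ and \eqref{CZ} give \eqref{Phi1}. They give the same bound for $|\nabla_x\cM U|_*$.

The operator $\bP_{>N}$ is a sum of operators $N^{-1}k_{N,i}*\partial_i$ with $\|k_{N,i}\|_{L^1}\les1$. Hence $\||\Phi|_*\|_{L^{16}}\les\Lambda/N$. Now \eqref{Phi2} follows from the Gagliardo--Nirenberg inequality in four variables,
\[
\|g\|_{C^{5/8}}\les_T\|g\|_{L^{16}}^{1/8}\|g\|_{W^{1,16}}^{7/8}.
\]
Finally, Bernstein's inequality and \eqref{CZ} give $\||\Theta(t)|_*+|\nabla_x\Theta(t)|_*\|_{L^q}\le Cq$. With $W^{1,4}(\R^3)\subset L^\infty$, this proves \eqref{Theta}.
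\end{proof}

Trajectories are supplied by the superposition principle \cite[Theorem 8.2.1]{AGS}. It states that a nonnegative, narrowly continuous solution $f$ of $\partial_tf+\dv(bf)=0$ of finite mass, with $b\in L^2(f\,dt)$, is the family of time marginals of a measure on absolutely continuous integral curves of $b$. It applies to every solution in our sense, because $\rho$ is bounded and $U\in L^\infty_tL^2_x$. Thus there is a measure $\eta$ on curves $Z=(X,P)$ with
\[
\dot X=v(P),\qquad\dot P=K(P)U(t,X),
\]
under which $Z(t)$ has distribution $f(t)$. In particular,
\begin{equation}\label{push}
\|g(X(t))\|_{L^r(\eta)}\le C\|g\|_{L^r(\R^3)}\qquad\text{uniformly in }r\ge1 .
\end{equation}

Under the hypotheses of Lemma \ref{LEM:Phi}, the chain rule holds for $\Phi(t,Z(t))$ and for
\[
G(t):=\partial_p\Phi(t,Z(t))
\]
along $\eta$-almost every curve. To see this, mollify $\Phi$ in $(t,x)$. The mollifications and their first two $p$-derivatives converge locally uniformly by \eqref{Phi2}. Their $(t,x)$-derivatives, evaluated along the curves, converge in $L^2(dt\,d\eta)$ by \eqref{Phi1} and the boundedness of $f$. Integrating \eqref{split} along a curve, we therefore get
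\begin{equation}\label{momentum}
P(t)-P(s)=\Phi(t,Z(t))-\Phi(s,Z(s))-\int_s^tG\dot P\,d\tau+\int_s^t\Theta(\tau,Z)\,d\tau .
\end{equation}

\subsection{Stability}

\begin{proof}[Proof of Proposition \ref{PROP:stab}]
Quantities attached to the second solution carry a tilde. Constants may depend on $A,M,R,T$, but not on the exponent $q$ chosen below. By \eqref{Phi2}, we can fix $N$ so that the matrices $\partial_p\Phi$ and $\partial_p\wt\Phi$ have norm at most $\frac14$ for $|p|\le R$.

Disintegrate $\eta$ and $\wt\eta$ with respect to the initial point, and glue them along an optimal coupling of $f(0)$ and $\wt f(0)$. This gives a measure $\pi$ on pairs $(Z,\wt Z)$. Write $\|\cdot\|$ for the norm of $L^2(\pi)$, put $\delta X=X-\wt X$ and $\delta P=P-\wt P$, and set
\[
a(t)=\|\delta X(t)\|,\qquad b(t)=\|\delta P(t)\|,\qquad d(t)=\|U(t)-\wt U(t)\|_{H^{-1}} .
\]
Let $\sigma=a+b+d$. Then $D\le\sigma\le C$ and $\sigma(0)\le2D(0)$. It suffices to find $\tau_0>0$ such that
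\begin{equation}\label{step}
\sigma(t)\le C\sigma(t_0)^{1/8}\qquad\text{for }0\le t_0\le t\le\min(t_0+\tau_0,T),
\end{equation}
since \eqref{step} can be iterated.

We may assume $\sigma(t_0)\le e^{-12}$. Let $\eps\in(0,e^{-6}]$ be any number with $\sigma(t_0)\le\eps^2$, and put
\[
q=\log(1/\eps)\ge6,\qquad\zeta(t)=\eps+\int_{t_0}^tb\,ds .
\]
By considering $y\le\eps$ and $y\ge\eps$ separately, we see that
\begin{equation}\label{power}
y^{1-2/q}+y^{1-3/q}\le C(y+\eps),\qquad y\ge0 .
\end{equation}

\medskip\noindent
{\bf Step 1: the fields.}
For a test function $g$ we have the pointwise inequality
\[
|g(x)-g(y)|\les|x-y|\big(\mathbf M|\nabla g|(x)+\mathbf M|\nabla g|(y)\big),
\]
where $\mathbf M$ is the Hardy--Littlewood maximal operator. By \eqref{push},
\[
\Big|\int g\,(j-\wt j)\,dx\Big|=\Big|\int\big(g(X)v(P)-g(\wt X)v(\wt P)\big)\,d\pi\Big|\le C\|g\|_{H^1}(a+b).
\]
The same argument applies to $\rho-\wt\rho$. Hence
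\[
\|j-\wt j\|_{H^{-1}}+\|\rho-\wt\rho\|_{H^{-1}}\le C(a+b).
\]
Since $v$ is $1$-Lipschitz and $S(t)$ is unitary on $H^{-1}$, it follows that
\begin{equation}\label{ad}
a(t)+d(t)\le C\zeta(t).
\end{equation}
Moreover, \eqref{PhiTheta} and \eqref{CZ} in $L^2$ give
\begin{equation}\label{diff}
\big\||\Phi-\wt\Phi|_*\big\|_{L^2_x}\le C\zeta,\qquad\big\||\Theta-\wt\Theta|_*\big\|_{L^2_x}\le C(\zeta+b).
\end{equation}

\medskip\noindent
{\bf Step 2: the momenta.}
Write $\delta\Phi=\Phi(t,Z)-\wt\Phi(t,\wt Z)$, and define $\delta\Theta$ and $\delta G$ in the same way. Subtract the two identities \eqref{momentum}. We have
\[
G\dot P-\wt G\,\partial_t\wt P=\delta G\,\dot P+\wt G\,\partial_t\delta P,
\]
and we integrate the last term by parts. The result is
\begin{equation}\label{key}
\Big[\delta P-\delta\Phi+\wt G\,\delta P\Big]_{t_0}^t=\int_{t_0}^t\Big(\delta\Theta-\delta G\,\dot P+(\partial_s\wt G)\,\delta P\Big)\,ds .
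\end{equation}
Set
\[
h(t)=q+\big\||U|+|\wt U|+|\nabla_{t,x}\wt\Phi|_*+|\nabla_x\wt\Theta|_*\big\|_{L^q_x}.
\]
By Lemma \ref{LEM:Phi}, \eqref{push} and the chain rule for $\wt G$,
\begin{equation}\label{h}
\|h\|_{L^q(0,T)}\le Cq,\qquad\|\dot P\|_{L^q(\pi)}+\|\partial_t\wt G\|_{L^q(\pi)}\le Ch .
\end{equation}
The constant in Morrey's inequality on $\R^3$ is uniform for $q\ge6$. Thus, for almost every $t$,
\begin{align}
|\delta\Phi|&\le C|\Phi-\wt\Phi|_*(t,X)+Ch|\delta X|^{1-3/q}+\tfrac14|\delta P|,\label{dPhi}\\
|\delta G|&\le C|\Phi-\wt\Phi|_*(t,X)+Ch|\delta X|^{1-3/q}+C|\delta P|,\notag\\
|\delta\Theta|&\le C|\Theta-\wt\Theta|_*(t,X)+Ch|\delta X|^{1-3/q}+C|\delta P|.\notag
\end{align}
By \eqref{Phi2}, the estimate \eqref{dPhi} also holds, for every $t$, with $|\delta X|^{5/8}$ in place of $h|\delta X|^{1-3/q}$. In particular, the bracket in \eqref{key} has norm at most $C\eps$ at time $t_0$.

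Let $r=2q/(q-2)$, so that $\frac1q+\frac1r=\frac12$. The functions $\delta P$ and $|\Phi-\wt\Phi|_*$ are bounded, and $(1-3/q)r\le2$. Interpolation, together with \eqref{power}, \eqref{ad} and \eqref{diff}, gives
\begin{gather*}
\|\delta P\|_{L^r(\pi)}\le Cb^{1-2/q}\le C(b+\eps),\\
\big\||\Phi-\wt\Phi|_*(t,X)\big\|_{L^r(\pi)}+\big\||\delta X|^{1-3/q}\big\|_{L^r(\pi)}\le C\zeta .
\end{gather*}
By H\"older's inequality and \eqref{h}, the integrand in \eqref{key} has norm at most $C(h^2\zeta+hb)$. Put
\[
I(t)=\int_{t_0}^t(h^2\zeta+hb)\,ds .
\]
In \eqref{key}, the term $\wt G\,\delta P$ and the last term of \eqref{dPhi} contribute at most $\frac12|\delta P|$ together, and can be absorbed. The two versions of \eqref{dPhi} then give
\begin{equation}\label{b}
b\le C(h\zeta+I)\ \text{ for a.e. }t,\qquad b\le C(\zeta^{5/8}+I)\ \text{ for every }t .
\end{equation}

\medskip\noindent
{\bf Step 3: Gronwall's inequality.}
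Let $\mathcal E=q\zeta+I$. Since $h\ge q$, the first bound in \eqref{b} gives $b\le C(h/q)\mathcal E$. Therefore
\[
\mathcal E'=qb+h^2\zeta+hb\le C\,\frac{h^2}{q}\,\mathcal E,\qquad\mathcal E(t_0)=q\eps .
\]
By \eqref{h}, $\int_{t_0}^th^2\,ds\le C\tau_0^{1/2}q^2$ when $t-t_0\le\tau_0\le1$. Hence
\[
\mathcal E(t)\le q\eps\,e^{C\tau_0^{1/2}q}=q\,\eps^{1-C\tau_0^{1/2}}\le C\eps^{1/2},
\]
provided that $\tau_0$ is small, independently of $\eps$ and $t_0$. By \eqref{ad} and the second bound in \eqref{b}, $\sigma(t)\le C\eps^{1/4}$. Letting $\eps$ decrease to $\sigma(t_0)^{1/2}$ proves \eqref{step}.
\end{proof}

\subsection{Existence}
The next lemma bounds the momentum of every particle without using the $L^\infty$-norm of the free field.

\begin{lemma}\label{LEM:mom}
Let $T\le T_1$ with $T_1\ge1$, and let $A\ge2$, $R\ge1$. Let $\phi\in\cH\cap H^\infty$ satisfy $\|\phi\|_{\cX(T_1)}\le A$, and put $z=S(t)\phi$. Suppose that $(X,P)$ is a $C^1$ curve on $[0,T]$ with
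\[
\dot X=v(P),\qquad\dot P=K(P)(z+W)(t,X),\qquad|P|\le R,
\]
where $|W|\le L$. Then, with $C=C(T_1)$,
\[
|P(t)-P(0)|\le1+Ct^{3/4}A\log\big(AR(1+L)\big)+2tL .
\]
\end{lemma}

\begin{proof}
Let $N\ge2$, $\Phi=\bP_{>N}\cM z$ and $G=\partial_p\Phi(t,Z)$. Then \eqref{momentum} holds with $\Theta$ replaced by $K(p)(\bP_{\le N}z+W)$, which is bounded by
\[
\beta(t)=2\|\bP_{\le N}z(t)\|_{L^\infty}+2L .
\]
Bernstein's inequality with $q=4+\log N$ gives
\begin{equation}\label{low}
\|\bP_{\le N}z\|_{L^4([0,T_1];L^\infty)}\les N^{3/q}Aq\les A\log N .
\end{equation}
Thus $B_0:=\|\beta\|_{L^4(0,T_1)}\les A\log N+L$.

Let $\kappa=AR^{30}N^{-1/8}$, and let $\lambda(t)$ be the $C^{5/8}$-seminorm of $P$ on $[0,t]$. By \eqref{Phi2} with $f=0$, the functions $\Phi(\cdot,Z)$ and $G$ have $C^{5/8}$-norm $O(\kappa(1+\lambda))$. Since $\frac58>\frac12$, Young's inequality \cite{Young} applies:
\[
\Big|\int_s^t\big(G-G(s)\big)\,dP\Big|\les[G]_{C^{5/8}}[P]_{C^{5/8}}|t-s|^{5/4}.
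\]
The terms of \eqref{momentum} that contain $\Phi$ or $G$ are therefore bounded by
\begin{equation}\label{rough}
C\kappa(1+\lambda)^2|t-s|^{5/8}.
\end{equation}
It follows that $\lambda\le CB_0+C\kappa(1+\lambda)^2$.

Choose $N=(C_1AR(1+L))^{500}$. If $C_1=C_1(T_1)$ is large, then $\kappa(1+B_0)^2$ is as small as we wish. Since $P$ is $C^1$, the function $\lambda$ is continuous and $\lambda(0)=0$. A continuity argument gives $\lambda\le CB_0+1$, and then \eqref{rough} is at most $1$. Hence $|P(t)-P(0)|\le1+\int_0^t\beta\,ds$, and \eqref{low} finishes the proof.
\end{proof}

We use two more known results.
\begin{itemize}
\item For $f_0\in C_c^\infty$ and fields in $H^\infty$ that satisfy the constraints, \eqref{VM} has a unique classical solution, which continues as long as its momentum support is bounded \cite{GS}.
\item If $f^k$ and $g^k$ are bounded in $L^2((0,T)\times\R^6)$ and $(\partial_t+v\cdot\nabla_x)f^k=\dv_pg^k$, then the averages $\int f^km(p)\,dp$ are relatively compact in $L^2_{\rm loc}$ for each $m\in C_c^\infty$ \cite{DL,Rein}.
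\end{itemize}

\begin{proof}[Proof of Proposition \ref{PROP:exist}]
Let $(f^k,U^k)$ be the classical solutions with regularized data. Then $f^k\le M$, the $f^k$ have equal mass, and $f_0^k$ is supported in $Q_{R_0+1}$. By Lemma \ref{LEM:X}\,(ii), we may assume $\|\bP_{\le k}\phi\|_{\cX(T_1)}\le A$ after multiplying $A$ by a constant. In case (a) we take $T_1=1$.

Let $R\ge R_0+1+T_1$, so that the spatial support stays in $\{|x|\le R\}$. As long as the momenta are at most $R$, Proposition \ref{PROP:field} bounds the field of the particles by $L=CMe^{CM}A$, with $C=C(R,T_1)$. By Lemma \ref{LEM:mom}, up to time $T$ the momenta are then at most
\begin{equation}\label{boot}
R_0+2+C(T_1)\,T^{3/4}A\log\big(AR(1+L)\big)+2TL .
\end{equation}
We make \eqref{boot} at most $R-1$. In case (a), take $R=R_0+5$ and $T=cA^{-2}$ with $c$ small. In case (b), first choose $R$ so large that this holds with $L=1$, and then choose $\delta$ so small that $L\le1$. By continuity, the solutions exist on $[0,T]$ and satisfy $f^k\le M\mathbf 1_{Q_R}$ for all $k$.

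The regularized data converge in $W_2$ and in $L^2$. By Proposition \ref{PROP:stab}, $f^k\to f$ in $W_2$ and $U^k\to U$ in $H^{-1}$, uniformly on $[0,T]$. The limit satisfies $f\le M\mathbf 1_{Q_R}$ and is weak-$*$ continuous in time. The fields $U^k$ are bounded in $L^\infty_tL^2_x$, and the velocity averages of $f^k$ converge strongly in $L^2$. So we can pass to the limit in \eqref{VM}. Since $U$ solves Maxwell's equations with $L^2$ data and $j\in L^\infty_tL^2_x$, it lies in $C([0,T];L^2)$. Thus $(f,U)$ is a solution.

It remains to show that the fields converge in $L^2$. The kinetic energies converge uniformly in $t$ because $\jb p$ is Lipschitz. By conservation of \eqref{energy}, $\|U^k(t)\|_{L^2}\to\|U(t)\|_{L^2}$ uniformly. Also $\langle U^k(t),U(t)\rangle\to\|U(t)\|_{L^2}^2$ uniformly, since $U([0,T])$ is compact in $L^2$. Hence $U^k\to U$ in $C([0,T];L^2)$.
\end{proof}

\section{Failure for generic finite energy fields}\label{SEC:ill}

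\begin{proof}[Proof of Theorem \ref{THM:ill}]
For an integer $m\ge1$, let $\mathcal G_m$ be the set of $\phi\in\cH$ that admit a solution on $[0,1/m]$ with $f\le m\mathbf 1_{Q_m}$. It suffices to show that each $\mathcal G_m$ is nowhere dense. Constants below may depend on $m$ and $f_0$.

Let $x_0$ be a Lebesgue point of $\rho_0$ with $\rho_0(x_0)>0$, and let $B_r$ be the ball of radius $r$ about $x_0$. For small $r$, the mass $\mu_r=\int_{B_r}\rho_0\,dx$ satisfies $cr^3\le\mu_r\le Cr^3$. Choose a divergence free field $e\in C_c^\infty(\R^3;\R^3)$ that equals the unit vector $e_1$ on $\{|x|\le3\}$. For $\eps>0$, put
\[
\phi_r(x)=\eps r^{-3/2}\Big(e\Big(\frac{x-x_0}{r}\Big),0\Big),\qquad\|\phi_r\|_{L^2}=\eps\|e\|_{L^2}.
\]
We claim that there is $\kappa>0$ with the following property: for every $\phi\in\cH$ and $\eps>0$, the ball of radius $\kappa\eps$ about $\phi+\phi_r$ does not meet $\mathcal G_m$ when $r$ is small. As $\phi$ and $\eps$ are arbitrary, the claim proves the theorem.

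Suppose that $\phi+\phi_r+\phi'\in\mathcal G_m$ with $\|\phi'\|_{L^2}\le\kappa\eps$. Let $(f,U)$ be a corresponding solution and $V=U-S(t)\phi_r$. By finite speed of propagation,
\[
S(t)\phi_r=\eps r^{-3/2}(e_1,0)\qquad\text{on }[0,r]\times B_{2r}.
\]
For $t\le r$, the local energy inequality for Maxwell's equations gives
\[
\|V(t)\|_{L^2(B_{2r})}\le\|V(0)\|_{L^2(B_{3r})}+Cr\le2\kappa\eps,
\]
once $r$ is small, independently of $\phi'$.

Let $\eta$ be the measure given by the superposition principle. Curves that start in $B_r$ stay in $B_{2r}$ up to time $r$. Integrate their momentum equation in time and then with respect to $\eta$. Since $|P|\le m$ and $\rho\le C$, we find
\[
2m\mu_r\ge\eps r^{-1/2}\mu_r-2\int_0^r\!\!\int_{B_{2r}}|V|\rho\,dx\,dt\ge(c-C\kappa)\,\eps\,r^{5/2}.
\]
The left side is $O(r^3)$. With $\kappa=c/(2C)$, this is impossible for small $r$.
\end{proof}

\end{document}
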